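\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\def\la{\langle}
\def\ra{\rangle}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Counting natural exact covering systems by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goulden, Granville, Richmond and Shallit that the generating function for natural exact covering systems is the compositional inverse of $\sum_{k\ge1}\mu(k)x^k$. The rooted trees of the original proof, and the induction that rearranges them, are replaced by one observation: a natural system stays natural when it is intersected with a residue class. We also recover their asymptotic formula without numerical estimates.
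\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

An {\em exact covering system} is a partition of $\bbZ$ into finitely many residue classes $\la a,m\ra=a+m\bbZ$. One such system produces another if we choose $r\ge2$ and replace one of its classes $\la a,m\ra$ by
\[
\la a,rm\ra,\quad \la a+m,rm\ra,\quad\ldots,\quad \la a+(r-1)m,rm\ra .
\]
This step is called an {\em $r$-split}. A {\em natural exact covering system}, or NECS, is a system that can be reached from $\{\bbZ\}$ by finitely many splits, possibly none, with $r$ chosen afresh each time.

These systems go back to Zn\'am and Porubsk\'y~\cite{p74}; for their place among all exact covering systems, see Korec~\cite{k84} and Schnabel~\cite{s15}. The difficulty in counting them is that different sequences of splits can end in the same system. Write $a_k$ for the number of NECS with $k$ classes and $\mu$ for the M\"obius function, and consider the formal power series
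\[
A(x)=\sum_{k\ge1}a_kx^k,\qquad\qquad M(x)=\sum_{k\ge1}\mu(k)x^k .
\]
Our purpose is to give a simpler proof of the main result of Goulden, Granville, Richmond and Shallit~\cite{ggrs}.

\begin{theorem}[{\cite[Theorem 1]{ggrs}}]\label{main}
We have
\[
M(A(x))=x,
\]
and no other power series with constant term $0$ satisfies this equation.
\end{theorem}

\begin{remark}
As in~\cite{ggrs}, we show that $A(x)^n$ counts the NECS whose moduli are all divisible by $n$, and then apply M\"obius inversion. The work lies in the first step, and this is the step we simplify. In~\cite{ggrs} it is done by representing systems by rooted trees, constructing a bijection that merges two levels of a tree, and changing the degree of the root by an induction on height with several cases. All of this is replaced here by Lemma~\ref{restrict}, whose proof leaves the splits in their given order. The other closely related work is that of Au~\cite{a22}, discussed in Section~\ref{sect5}.
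\end{remark}

We also shorten the deduction of the growth of $a_k$ from Theorem~\ref{main}.

\begin{theorem}[{\cite[Theorem 2]{ggrs}}]\label{asymp}
Among the zeros of $M'$ in $(-1,1)$ there is a unique one, $\tau$, nearest to $0$. As $k\to\infty$,
\[
a_k\sim\sqrt{-\frac{M(\tau)}{2\pi M''(\tau)}}\;M(\tau)^{-k}\,k^{-3/2}.
\]
\end{theorem}

Section~\ref{sect2} contains the notation and the lemma, and Section~\ref{sect3} proves Theorem~\ref{main}, together with its refinement by the gcd of the moduli. The proof is complete at that point. Theorem~\ref{asymp} is deduced in Section~\ref{sect4}, and Section~\ref{sect5} compares our arguments with the earlier ones.

\section{Notation and restrictions of NECS}\label{sect2}

\subsection{Notation}

Let $\sA$ be the set of all NECS. For $C\in\sA$, let $|C|$ be the number of its classes and $\gcd(C)$ the greatest common divisor of their moduli. An $r$-split adds $r-1$ classes, so only finitely many sequences of splits lead to a system with $k$ classes, and $a_k$ is finite. If $Q$ is a residue class, an {\em NECS of $Q$} is a partition of $Q$ that can be reached from $\{Q\}$ by splits.

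To {\em sort} a class $P$ {\em modulo} $N$ is to replace it by the nonempty sets among $P\cap\la b,N\ra$, $0\le b<N$. Here $N$ is any positive integer. If $P$ has modulus $m$, then two of its elements are congruent modulo $N$ exactly when they are congruent modulo $\lcm(m,N)$. So sorting $P$ modulo $N$ is the $r$-split with $r=\lcm(m,N)/m$, or does nothing if $r=1$. Conversely, the $r$-split of $P$ sorts it modulo $rm$. Thus, apart from steps that do nothing, {\em splitting and sorting are the same operation}.

\subsection{Restriction to a residue class}

For $C\in\sA$ and a residue class $Q$, put
\[
C|_Q=\{P\cap Q\ :\ P\in C,\ P\cap Q\ne\emptyset\}.
\]
A nonempty intersection of two residue classes is a residue class, so $C|_Q$ is a partition of $Q$ into residue classes.

\begin{lemma}\label{restrict}
If $C$ is an NECS and $Q$ is a residue class, then $C|_Q$ is an NECS of $Q$.
\end{lemma}

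\begin{proof}
Take a sequence of sorting steps from $\{\bbZ\}$ to $C$, and restrict every system along the way to $Q$. The new sequence runs from $\{Q\}$ to $C|_Q$. Since
\[
\big(P\cap\la b,N\ra\big)\cap Q=(P\cap Q)\cap\la b,N\ra ,
\]
a step that sorted $P$ modulo $N$ now sorts $P\cap Q$ modulo $N$, or does nothing if $P\cap Q$ is empty.
\end{proof}

\section{Proof of the main result}\label{sect3}

We first prove the refinement by gcd, which is \cite[Theorem 3]{ggrs}.

\begin{theorem}\label{refined}
For all $n,d\ge1$,
\[
\mathrm{(a)}\quad A(x)^n=\sum_{\substack{C\in\sA\\ n\mid\gcd(C)}}x^{|C|},
\qquad\qquad
\mathrm{(b)}\quad M\big(A(x)^d\big)=\sum_{\substack{C\in\sA\\ \gcd(C)=d}}x^{|C|}.
\]
\end{theorem}

\begin{proof}
(a) Let $Q_i=\la i,n\ra$ for $0\le i<n$. The bijection $t\mapsto i+nt$ from $\bbZ$ to $Q_i$ matches residue classes with residue classes and $r$-splits with $r$-splits. Hence the NECS of $Q_i$ have generating function $A(x)$. It follows that $A(x)^n$ counts, by number of classes, the unions
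\[
C=C_0\cup\cdots\cup C_{n-1},\qquad\text{where $C_i$ is an NECS of $Q_i$.}
\]
Each union is counted once, because $C_i=C|_{Q_i}$.

Every such union is an NECS: sort $\bbZ$ modulo $n$, and then build each $C_i$ inside $Q_i$. Its moduli are all divisible by $n$. Conversely, suppose that $C\in\sA$ and $n\mid\gcd(C)$. Then each class of $C$ lies inside a single $Q_i$, so $C$ is the union of the $C|_{Q_i}$. By Lemma~\ref{restrict}, this is a union of the required form.

(b) By part (a),
\[
M\big(A(x)^d\big)=\sum_{n\ge1}\mu(n)\sum_{\substack{C\in\sA\\ dn\mid\gcd(C)}}x^{|C|}
=\sum_{\substack{C\in\sA\\ d\mid\gcd(C)}}x^{|C|}\sum_{n\mid(\gcd(C)/d)}\mu(n).
\]
The sums may be interchanged because $A(0)=0$, so that each power of $x$ occurs only finitely often. Finally, $\sum_{n\mid g}\mu(n)$ equals $1$ for $g=1$ and $0$ for $g>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If a sequence of splits begins with an $r$-split, then every later modulus is a multiple of $r\ge2$. So $\{\bbZ\}$ is the only NECS with gcd $1$, and Theorem~\ref{refined}(b) with $d=1$ reads $M(A(x))=x$.

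For uniqueness, let $Y=\sum_{k\ge1}y_kx^k$. The coefficient of $x^k$ in $M(Y)$ is $y_k$ plus a polynomial in $y_1,\ldots,y_{k-1}$, so the equation $M(Y)=x$ determines the $y_k$ one after another.
\end{proof}

\section{Asymptotic growth of the coefficients}\label{sect4}

As in~\cite{ggrs}, we use the singular inversion theorem \cite[Theorem VI.6]{fs09}, of which the following special case is enough. Suppose that $\phi(u)=\sum_{n\ge0}\phi_nu^n$ has radius of convergence $R>0$, that $\phi_n>0$ for all $n$, and that $\phi(\tau)=\tau\phi'(\tau)$ for some $\tau\in(0,R)$. Then the power series $y$ defined by $y=x\phi(y)$ satisfies
\begin{equation}\label{fs}
[x^k]\,y\sim\sqrt{\frac{\phi(\tau)}{2\pi\phi''(\tau)}}\,\Big(\frac{\phi(\tau)}{\tau}\Big)^{k}k^{-3/2}.
\end{equation}
We also use Pringsheim's theorem \cite[Theorem IV.6]{fs09}: a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ is singular at $R$.

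\begin{proof}[Proof of Theorem~\ref{asymp}]
Put $\phi(u)=u/M(u)$, so that $A=x\phi(A)$ by Theorem~\ref{main}. To see that $\phi$ has positive coefficients, define $E(u)=\sum_{n\ge0}e_nu^n$ by
\[
M(u)/u=(1-u-u^2)\big(1-E(u)\big).
\]
Comparing coefficients gives $e_0=e_1=e_2=0$ and
\[
e_n=e_{n-1}+e_{n-2}-\mu(n+1),\qquad n\ge3 .
\]
Thus $(e_3,\ldots,e_7)=(0,1,0,2,2)$, and since $\mu\le1$, induction gives $e_n\ge2$ for all $n\ge6$. Hence $E$ has nonnegative coefficients, and
\[
\phi(u)=\frac{1+E(u)+E(u)^2+\cdots}{1-u-u^2}
\]
dominates the Fibonacci series $1/(1-u-u^2)$ term by term. So $\phi_n>0$ for all $n$, and the radius of convergence $R$ of $\phi$ is less than $1$.

The function $M(u)/u$ is analytic in the unit disc and equals $1$ at $0$. Therefore $R>0$, and Pringsheim's theorem forces $M(R)=0$. As $M(0)=0$ too, Rolle's theorem provides $\tau\in(0,R)$ with $M'(\tau)=0$. For $|u|<R$ we have
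\begin{equation}\label{deriv}
\phi(u)^2M'(u)=\phi(u)-u\phi'(u)=1-\sum_{n\ge2}(n-1)\phi_nu^n ,
\end{equation}
so $\phi(\tau)=\tau\phi'(\tau)$. The last sum in~\eqref{deriv} has positive coefficients and equals $1$ at $\tau$, so it is less than $1$ on $[-\tau,\tau)$. Thus $\tau$ is the unique real zero of $M'$ nearest to $0$.

We may now apply~\eqref{fs}. We have $\tau/\phi(\tau)=M(\tau)$, and differentiating~\eqref{deriv} at $\tau$ gives $\phi(\tau)^2M''(\tau)=-\tau\phi''(\tau)$. Hence $\phi(\tau)/\phi''(\tau)=-M(\tau)/M''(\tau)$, and \eqref{fs} becomes the stated formula.
\end{proof}

\section{Comments}\label{sect5}

Lemma~\ref{restrict} is immediate because sorting modulo $N$, unlike $r$-splitting, is described without reference to the modulus of the class being divided. One can regard an NECS as the set of outcomes of a procedure that asks an unknown integer a series of questions of the form ``what is your residue modulo $N$?''. If every outcome reveals the residue modulo $n$, then asking for that residue at the start does not change the outcomes. Seen in this way, the lemma is an instance of the familiar fact that a decision tree can be restricted to a subset of its inputs. We claim no novelty for that principle, only for its use in this enumeration.

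The lemma does the job of \cite[Proposition 4]{ggrs}. In the arXiv version, the induction for that proposition treats trees whose root degree is $n$, a proper multiple of $n$, or a proper divisor of $n$. There is a fourth possibility, as one sees by taking $n=3$ and a $2$-split followed by two $3$-splits. It can be handled there by passing through the least common multiple of $n$ and the root degree. Our proof never compares $n$ with the first split, so none of these cases arises.

Au~\cite{a22} extends Theorem~\ref{main} to decompositions of a hypercube into boxes, following the same plan of a product formula and M\"obius inversion, and links the one-dimensional case to NECS by a separate bijection. His count, like ours, works directly with sequences of splits. Its key step is that a decomposition which can be reached from both the $r$-split and the $s$-split in one coordinate can be reached from the $\lcm(r,s)$-split. In the arXiv version this is used, without a separate argument, in the proof of \cite[Lemma 5]{a22}. For NECS, Lemma~\ref{restrict} supplies that step.

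Finally, the hypotheses of the singular inversion theorem are checked in~\cite{ggrs} by a contour integral, together with Fr\"oberg's numerical results~\cite{f66} on the zeros and minimum modulus of $M$. A combinatorial interpretation of the coefficients of the reciprocal of the M\"obius series is given in \cite[Section 3]{a22}. The factor $1-u-u^2$ in Section~\ref{sect4} takes the place of either method, and needs only the first eight values of $\mu$ and the bound $|\mu|\le1$.

\end{document}
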